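\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\angles}[1]{\langle#1\rangle}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}

\title[Optimal embeddings into separable duals]{Optimal Embeddings of Separable Metric Spaces\\ into Separable Dual Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

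\begin{document}

\maketitle

\begin{abstract}
We construct a separable dual Banach space in which every separable metric space embeds by a map that is both a uniform embedding and a coarse Lipschitz embedding of distortion at most two. The same space contains, with linear distortion at most two, the Lipschitz-free space over every separable uniformly discrete metric space. Both constants are optimal. Sar\i{} had obtained $2+\varepsilon$ for $c_0$ and its integer grid, and $4+\varepsilon$ in general.

We also determine the possible moduli of continuity. If $\omega$ is a gauge with $\omega(t)/t\to\infty$ as $t\to0$, then every separable metric space has an embedding $f$ into a separable dual with
$$
\omega(d(x,y))\le\norm{f(x)-f(y)}\le2\,\omega(d(x,y)).
$$
In contrast, if a Lipschitz map from $c_0$ to a dual space $X^*$ is a coarse or a uniform embedding, then $X^*$ contains $c_0$ linearly. It follows that some countable complete discrete metric space has no bi-Lipschitz embedding into a separable dual. Its free space has the Radon--Nikod\'ym property but is not isomorphic to a subspace of a separable dual.
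\end{abstract}

\section{Introduction}

By a theorem of Kalton \cite{Kalton2007}, $c_0$ embeds neither coarsely nor uniformly into a reflexive space. Braga, Lancien, Petitjean, and Proch\'azka \cite[Problems 1.2, 1.3]{BLPP} asked whether it has a coarse, or a coarse Lipschitz, embedding into a separable dual. They also ruled out coarse and uniform embeddings that are weak-to-weak$^*$ sequentially continuous. Sar\i{} \cite[Theorem 5]{Sari} answered their questions. For the integer grid $G=\Z^{<\omega}\subset c_0$, he found a separable dual in which $\F(G)$ embeds with distortion $2+\varepsilon$ for every $\varepsilon>0$, and he proved that no constant below two is possible. Other spaces are reached by first embedding them in $c_0$, which costs a second factor of two \cite{KL}. This gives $4+\varepsilon$ for free spaces over separable uniformly discrete spaces \cite[Remark 9]{Sari}, and for coarse Lipschitz embeddings of separable metric spaces. These embeddings pass through a net, so they carry no information at small distances.

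In this paper we obtain the optimal constant for all separable metric spaces, show that it is attained, and find what is possible at small distances. We construct one separable dual $Z$ such that every separable uniformly discrete space $M$ admits a linear map $T:\F(M)\to Z$ with
\begin{equation}\label{eq:two}
\norm{\mu}\le\norm{T\mu}\le2\norm{\mu}\qquad(\mu\in\F(M)).
\end{equation}
Moreover, every separable metric space $M$ admits a map $f:M\to Z$ with
$$
d(x,y)\le\norm{f(x)-f(y)}\le2\max\big\{d(x,y),\sqrt{d(x,y)}\big\};
$$
see Corollary~\ref{cor:universal}. In particular $c_0$ embeds uniformly into a separable dual, which to our knowledge was not known.

Both statements come from Theorem~\ref{thm:main}. It gives \eqref{eq:two}, for some separable dual target, whenever $M$ is separable and has a purely $1$-unrectifiable ultrapower. This covers every separable metric space once its metric $d$ is replaced by $\omega\circ d$, where $\omega$ is any gauge with $\omega(t)/t\to\infty$ as $t\to0$. For instance, it covers the space $\F(c_0,d^\alpha)$, $0<\alpha<1$, which Cheng and Liu \cite{ChengLiu} recently showed to have finite cotype.

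The condition on $\omega$ cannot be weakened at all. We prove in Theorem~\ref{thm:obstruction} that if $X^*$ contains no isomorphic copy of $c_0$, then every Lipschitz map $g:c_0\to X^*$ satisfies
$$
\inf\{\norm{g(x)-g(y)}:\norm{x-y}=t\}=0\qquad\text{for every }t>0.
$$
That such a map cannot be bi-Lipschitz is a classical consequence of the weak$^*$ differentiation theorem of Heinrich and Mankiewicz \cite{HeMa}. Here a lower bound at a single distance already gives a contradiction. As a consequence, ``uniformly discrete'' cannot be replaced above by ``complete and discrete'', whatever distortion is allowed (Corollary~\ref{cor:discrete}).

The embedding theorem rests on an explicit formula that extends a $1$-Lipschitz function from a finite set $F_n$ to a $2$-Lipschitz function on the whole space. When $F_m\subseteq F_n$ are two terms of an increasing sequence, the extensions differ at $x$ by at most
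$$
3\big(\dist(x,F_m)-\dist(x,F_n)\big).
$$
This estimate survives passage to ultrafilter limits of points, and it makes the set of such limits separable. The formula was suggested by Sar\i's retractions, which move a point of the grid toward the origin until it enters a given finite set. It needs no grid and no coordinates. The target is then produced by the interpolation method of Davis, Figiel, Johnson, and Pe{\l}czy\'nski \cite{DFJP}; compare \cite{Stegall} for separable duals and \cite{LNO} for an isometric version.

The obstruction uses the geometry of Kalton's interlaced graphs \cite{Kalton2007} at all scales at once. Iterated limits, in the manner of the types of Krivine and Maurey \cite{KM}, turn it into a semigroup acting on Lipschitz maps. We use this semigroup to find boxes of increasing dimension on which the average derivative is large in every coordinate direction. The last step is a perturbed maximization of the kind used by Borwein and Preiss \cite{BoPr}.

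\section{Preliminaries}

All Banach spaces are real, and $\U$ is a fixed nonprincipal ultrafilter on $\N$.

\subsection{Embeddings and gauges}
A map $f$ from a metric space to a Banach space is a \emph{coarse Lipschitz embedding} if
$$
a\,d(x,y)-b\le\norm{f(x)-f(y)}\le L\,d(x,y)+b
$$
for some $a,L>0$ and $b\ge0$. Its \emph{coarse Lipschitz distortion} is the infimum of the ratios $L/a$. It is a \emph{uniform embedding} if it is injective and both $f$ and $f^{-1}$ are uniformly continuous. Following \cite{Rosendal}, $f$ is \emph{uncollapsed} if there are $t,c>0$ such that $\norm{f(x)-f(y)}\ge c$ whenever $d(x,y)\ge t$. Coarse embeddings and uniform embeddings are uncollapsed.

Adapting the terminology of \cite{Kalton2004}, a \emph{gauge} is a continuous nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ such that $\omega(t)/t$ is positive and nonincreasing on $(0,\infty)$. Gauges are subadditive, so $\omega\circ d$ is a metric whenever $d$ is. A gauge is \emph{nontrivial} if $\omega(t)/t\to\infty$ as $t\to0$.

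\subsection{Lipschitz-free spaces}
Metric spaces have a base point $0$. We write $\F(M)$ for the free space, $\delta_M:M\to\F(M)$ for the canonical isometry, and $\Lip_0(M)=\F(M)^*$ for the space of Lipschitz functions vanishing at $0$. We use three standard facts; see \cite{GK}. On bounded subsets of $\Lip_0(M)$, weak$^*$ convergence is pointwise convergence. An $L$-Lipschitz map from $M$ to a Banach space that vanishes at $0$ extends to an operator on $\F(M)$ of norm at most $L$. Finally, $\F(N)$ is isometrically a subspace of $\F(M)$ when $0\in N\subseteq M$.

\subsection{Uniformly purely $1$-unrectifiable spaces}
A \emph{chain} is a finite sequence $x_0,\dots,x_k$ in $M$. Its \emph{steps} are the numbers $d_i=d(x_{i-1},x_i)$, and its \emph{length} is $\sum_id_i$. We call $M$ \emph{uniformly purely $1$-unrectifiable} if for all $R,\varepsilon>0$ there is $\delta>0$ such that every chain of length at most $R$ with $d(0,x_0)\le R$ satisfies
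\begin{equation}\label{eq:upu}
d(x_0,x_k)\le\varepsilon+\sum_{d_i\ge\delta}d_i.
\end{equation}
Remark~\ref{rem:ultrapower} shows that this holds exactly when the ultrapower of $M$ is purely $1$-unrectifiable.

\begin{lemma}\label{lem:examples}
Uniformly discrete spaces are uniformly purely $1$-unrectifiable. So is $(M,\omega\circ d)$, for every metric space $(M,d)$ and every nontrivial gauge $\omega$.
\end{lemma}

\begin{proof}
The first assertion is immediate. For the second, choose $\kappa>0$ with $\omega(\kappa R)\le\varepsilon$, then $t_0>0$ with $t\le\kappa\omega(t)$ on $[0,t_0]$, and put $\delta=\omega(t_0)$. If $\sum_i\omega(d_i)\le R$, then the steps $d_i$ with $\omega(d_i)<\delta$ add up to at most $\kappa R$. By subadditivity,
$$
\omega(d(x_0,x_k))\le\omega(\kappa R)+\sum_{\omega(d_i)\ge\delta}\omega(d_i).\qedhere
$$
\end{proof}

The hypothesis enters only through the next lemma. It is a uniform counterpart of the approximation by locally flat functions on compact spaces in \cite{AGPP}.

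\begin{lemma}\label{lem:flat}
Let $M$ be uniformly purely $1$-unrectifiable, let $g:M\to\R$ be $2$-Lipschitz, and let $R>0$ and $0<\varepsilon<1$. There are a $2$-Lipschitz function $h$ and $\delta>0$ such that
\begin{enumerate}
\item[(i)] $|h-g|\le2\varepsilon$ on $B=\{x:d(0,x)\le R\}$;
\item[(ii)] $h$ is bounded, and is constant outside a bounded set;
\item[(iii)] $|h(x)-h(y)|\le2\varepsilon d(x,y)$ whenever $d(x,y)<\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\delta$ from \eqref{eq:upu} for the parameters $2R/\varepsilon$ and $\varepsilon$. Assign to a chain the cost
$$
\varepsilon\sum_{d_i<\delta}d_i+\sum_{d_i\ge\delta}d_i,
$$
and let $\rho(x,y)$ be the infimum of the costs of chains from $x$ to $y$. Then $\rho$ is a metric, $\varepsilon d\le\rho\le d$, and $\rho(x,y)=\varepsilon d(x,y)$ when $d(x,y)<\delta$.

Let $x,y\in B$. A chain from $x$ to $y$ of length greater than $2R/\varepsilon$ costs at least $2R\ge d(x,y)$. Any other chain costs at least $d(x,y)-\varepsilon$, by \eqref{eq:upu}. Hence $\rho\ge d-\varepsilon$ on $B\times B$. Put $C=\sup_Bg$ and
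$$
h(x)=\min\Big\{C,\ \inf_{y\in B}\big(g(y)+2\rho(x,y)\big)\Big\}.
$$
This function is $2$-Lipschitz for $\rho$, so it is $2$-Lipschitz for $d$ and satisfies (iii). On $B$ we have $g-2\varepsilon\le h\le g$. Finally, $\inf_Bg\le h\le C$, and $h(x)=C$ as soon as $2\varepsilon\dist(x,B)\ge C-\inf_Bg$.
\end{proof}

\section{A system of $2$-Lipschitz extensions}

In this section $M$ is any separable metric space. Fix a dense sequence $(a_j)_{j\ge0}$ with $a_0=0$, and put $\tau(x)=(d(x,a_j))_{j\ge0}$. For a $1$-Lipschitz function $f$ on $M$ and a real sequence $t=(t_j)_{j\ge0}$, define
$$
r_j(t)=\min_{i\le j}t_i,\qquad
u_j(t)=\min_{i\le j}\big(f(a_i)+t_i\big),\qquad
l_j(t)=\max_{i\le j}\big(f(a_i)-t_i\big),
$$
and
\begin{equation}\label{eq:Phi}
\Phi_n^f(t)=\max_{0\le j\le n}\ \min\big\{u_j(t)-r_n(t),\ l_j(t)+r_n(t)\big\}.
\end{equation}
For $t=\tau(x)$, the number $r_j$ is the distance from $x$ to $F_j=\{a_0,\dots,a_j\}$, while $u_j$ and $l_j$ are the values at $x$ of the largest and smallest $1$-Lipschitz extensions of $f|_{F_j}$. Formula \eqref{eq:Phi} selects the level at which the decreasing sequence $u_j-r_n$ meets the increasing sequence $l_j+r_n$.

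\begin{lemma}\label{lem:extension}
For all $m\le n$ and all real sequences $t,t'$,
\begin{enumerate}
\item[(i)] $|\Phi_n^f(t)-\Phi_n^f(t')|\le2\max_{j\le n}|t_j-t'_j|$;
\item[(ii)] $\Phi_n^f(\tau(x))=f(x)$ for $x\in F_n$;
\item[(iii)] $|\Phi_n^f(t)-\Phi_m^f(t)|\le3\big(r_m(t)-r_n(t)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $r_j,u_j,l_j$ are $1$-Lipschitz functions of $(t_0,\dots,t_j)$ in the supremum norm. If $x\in F_n$ and $t=\tau(x)$, then $r_n=0$, $l_j\le f(x)\le u_j$ for all $j$, and $l_n=f(x)$. This gives (ii).

For (iii), put
$$
A=\max_{j\le m}\min\{u_j-r_n,\ l_j+r_n\}.
$$
Then $|A-\Phi_m^f(t)|\le r_m-r_n$. Since $u_j\le u_m$ for $j>m$, we also have
$$
A\le\Phi_n^f(t)\le\max\{A,\ u_m-r_n\}.
$$
Choose $i\le m$ with $t_i=r_m$. Then $u_m\le f(a_i)+r_m$ and $l_m\ge f(a_i)-r_m$, so $l_m\ge u_m-2r_m$. Consequently,
$$
A\ge\min\{u_m-r_n,\ l_m+r_n\}\ge u_m-r_n-2(r_m-r_n).
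$$
Thus $0\le\Phi_n^f(t)-A\le2(r_m-r_n)$, and (iii) follows.
\end{proof}

\begin{proposition}\label{prop:sequence}
There are $2$-Lipschitz functions $g_n\in\Lip_0(M)$, $n\ge1$, and a separable closed subspace $Y$ of $\ell_\infty$ containing $c_0$ such that
\begin{enumerate}
\item[(a)] every $1$-Lipschitz $f\in\Lip_0(M)$ is the pointwise limit of a subsequence of $(g_n)$;
\item[(b)] $\big(\lim_{k,\U}g_n(x_k)\big)_{n\ge1}\in Y$ for every bounded sequence $(x_k)$ in $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
The unit ball of $\Lip_0(M)$ is compact and metrizable for pointwise convergence. Let $(f_n)$ list a countable dense subset of it, repeating each element infinitely often, and put
$$
g_n=\Phi_n^{f_n}\circ\tau.
$$
By Lemma~\ref{lem:extension}, $g_n$ is $2$-Lipschitz and agrees with $f_n$ on $F_n$. Since $\bigcup_nF_n$ is dense, $g_n-f_n\to0$ pointwise. This proves (a).

For fixed $m$, put $\Psi_m(t)=(\Phi_m^{f_n}(t))_{n\ge1}$. This sequence is bounded, because $|f_n(a_i)|\le d(0,a_i)$. By Lemma~\ref{lem:extension}(i), $\Psi_m$ is a Lipschitz function of $(t_0,\dots,t_m)$ with values in $\ell_\infty$, so its range is separable. Let $Y$ be the closed linear span of $c_0$ and the ranges of all the $\Psi_m$.

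Given a bounded sequence $(x_k)$, put $t_j=\lim_{k,\U}d(x_k,a_j)$ and $z_n=\lim_{k,\U}g_n(x_k)$. Then $z_n=\Phi_n^{f_n}(t)$. The numbers $r_m(t)$ decrease to some $r\ge0$, and Lemma~\ref{lem:extension}(iii) gives
$$
|z_n-\Phi_m^{f_n}(t)|\le3(r_m(t)-r)\qquad(n\ge m).
$$
Hence $z\in\ell_\infty$. As $c_0\subseteq Y$, we get $\dist(z,Y)\le3(r_m(t)-r)$ for every $m$. Therefore $z\in Y$.
\end{proof}

\section{The main theorem}

We need a form of the interpolation lemma of \cite{DFJP} that loses nothing in the constants. We include the short proof. The weak$^*$ topology below is that of $\ell_\infty=\ell_1^*$.

\begin{lemma}\label{lem:dual}
Let $K\subseteq B_{\ell_\infty}$ be nonempty, weak$^*$ compact, and norm separable. There is a linear subspace $Z\subseteq\ell_\infty$, with a norm under which it is isometric to a separable dual space, such that $K\subseteq B_Z\subseteq B_{\ell_\infty}$.
\end{lemma}

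\begin{proof}
We may assume that $K=-K$. Let $Y_0$ be the norm closed linear span of $K$, and let $W$ be its weak$^*$ closed convex hull. Each $w\in W$ is the barycenter of a Borel probability measure on $(K,w^*)$. Closed balls are weak$^*$ closed and $K$ is norm separable, so the inclusion $K\to Y_0$ is Bochner integrable for this measure. Its integral is $w$. Thus $W\subseteq Y_0$.

For $n\ge1$, the set $C_n=\conv(W\cup4^{-n}B_{\ell_\infty})$ is weak$^*$ compact. Its Minkowski functional $|\cdot|_n$ is a weak$^*$ lower semicontinuous norm with $\norm{z}_\infty\le|z|_n\le4^n\norm{z}_\infty$. Define
$$
\norm{z}_Z=\sum_{n\ge1}2^{-n}|z|_n,\qquad Z=\{z\in\ell_\infty:\norm{z}_Z<\infty\}.
$$
Then $K\subseteq B_Z\subseteq B_{\ell_\infty}$, and $B_Z$ is weak$^*$ compact. By the Dixmier--Ng theorem \cite{Ng}, a normed space whose unit ball is compact in a Hausdorff locally convex topology is isometric to a dual space. So $Z$ is a dual space.

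If $z\in Z$, then $z\in|z|_nC_n$, and therefore
$$
\dist_{\ell_\infty}(z,Y_0)\le4^{-n}|z|_n\le2^{-n}\norm{z}_Z\qquad(n\ge1).
$$
Hence $Z\subseteq Y_0$. The diagonal map now embeds $Z$ isometrically into the $\ell_1$-sum of the separable spaces $(Y_0,2^{-n}|\cdot|_n)$, so $Z$ is separable.
\end{proof}

\begin{theorem}\label{thm:main}
Let $M$ be a separable uniformly purely $1$-unrectifiable metric space. There are a separable dual Banach space $Z$ and a linear map $T:\F(M)\to Z$ such that
$$
\norm{\mu}\le\norm{T\mu}\le2\norm{\mu}\qquad(\mu\in\F(M)).
$$
\end{theorem}

\begin{proof}
We may assume that $M$ has at least two points. Take $(g_n)$ and $Y$ from Proposition~\ref{prop:sequence}. Let $h_n$ be given by Lemma~\ref{lem:flat} for $g_n$, with $R=n$ and $\varepsilon=2^{-n}$. Define $T:\F(M)\to\ell_\infty$ by
$$
T\mu=\big(\angles{\mu,h_n-h_n(0)}\big)_{n\ge1}.
$$
Since $h_n-g_n\to0$ pointwise, every element of the unit ball of $\Lip_0(M)$ is the weak$^*$ limit of a subsequence of $(h_n-h_n(0))$. Thus
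\begin{equation}\label{eq:norming}
\norm{\mu}\le\norm{T\mu}_\infty\le2\norm{\mu}.
\end{equation}

Let $K\subseteq2B_{\ell_\infty}$ be the weak$^*$ closure of the set of vectors
$$
\frac{T\delta_M(x)-T\delta_M(y)}{d(x,y)}\qquad(x\ne y).
$$
We claim that $K\subseteq Y$. For $z\in K$ there are points $x_k\ne y_k$ such that
$$
z_n=\lim_k\frac{h_n(x_k)-h_n(y_k)}{d(x_k,y_k)}\qquad(n\ge1).
$$
Passing to a subsequence, assume that $d(x_k,y_k)\to s\in[0,\infty]$, and that either $(x_k)$ is bounded or $d(0,x_k)\to\infty$.

If $s=0$, then $|z_n|\le2^{1-n}$ by Lemma~\ref{lem:flat}(iii), so $z\in c_0$. If $s=\infty$, or if $0<s<\infty$ and $d(0,x_k)\to\infty$, then $z=0$ by Lemma~\ref{lem:flat}(ii). In the remaining case $0<s<\infty$ and both sequences are bounded. Lemma~\ref{lem:flat}(i) then gives, for all large $n$,
$$
\Big|sz_n-\Big(\lim_{k,\U}g_n(x_k)-\lim_{k,\U}g_n(y_k)\Big)\Big|\le2^{2-n}.
$$
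By Proposition~\ref{prop:sequence}(b), $z\in Y$. This proves the claim.

Apply Lemma~\ref{lem:dual} to $\frac12K$. The map $T\circ\delta_M$ is $2$-Lipschitz from $M$ to the resulting space $Z$. Its linear extension agrees with $T$, because the inclusion $Z\to\ell_\infty$ is continuous. Hence $T$ maps $\F(M)$ into $Z$ with norm at most two. The lower estimate follows from \eqref{eq:norming} and $\norm{\cdot}_Z\ge\norm{\cdot}_\infty$.
\end{proof}

\begin{corollary}\label{cor:gauge}
For every nontrivial gauge $\omega$ there is a separable dual $Z_\omega$ with the following property. For every separable metric space $(M,d)$, the space $\F(M,\omega\circ d)$ embeds linearly into $Z_\omega$ with distortion at most two. In particular, there is $f:M\to Z_\omega$ with
\begin{equation}\label{eq:gauge}
\omega(d(x,y))\le\norm{f(x)-f(y)}\le2\,\omega(d(x,y))\qquad(x,y\in M).
\end{equation}
\end{corollary}

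\begin{proof}
By Lemma~\ref{lem:examples}, Theorem~\ref{thm:main} applies to $C[0,1]$ with the metric $\omega(\norm{x-y})$. Every separable metric space is isometric to a subset of $C[0,1]$, and free spaces of subsets are subspaces.
\end{proof}

\begin{corollary}\label{cor:universal}
There is a separable dual Banach space $Z$ with the following properties.
\begin{enumerate}
\item[(i)] For every separable uniformly discrete metric space $M$, there is a linear map $T:\F(M)\to Z$ satisfying \eqref{eq:two}.
\item[(ii)] For every separable metric space $M$ and every $\varepsilon>0$, there is $f:M\to Z$ with
$$
d(x,y)\le\norm{f(x)-f(y)}\le2\max\big\{d(x,y),\sqrt{\varepsilon d(x,y)}\big\}\qquad(x,y\in M).
$$
This map is a uniform embedding and has coarse Lipschitz distortion at most two.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $Z=Z_\omega$ with $\omega(t)=\max\{t,\sqrt t\}$. For (i), rescale $M$ so that nonzero distances are at least one. This does not change $\F(M)$ isometrically, and then $\omega\circ d=d$. For (ii), apply \eqref{eq:gauge} to $(M,d/\varepsilon)$ and multiply the map by $\varepsilon$.
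\end{proof}

Sar\i{} proved that $G\cap2B_{c_0}$ has no bi-Lipschitz embedding, and $c_0$ has no coarse Lipschitz embedding, into a separable dual with distortion less than two \cite[Section 6]{Sari}. So the constant is optimal in Theorem~\ref{thm:main} and in both parts of Corollary~\ref{cor:universal}, and his infimum $\mathfrak D_{\mathrm{sd}}(c_0)=2$ is a minimum.

\section{The sharp Lipschitz obstruction}

We now show that the gauge in Corollary~\ref{cor:gauge} has to be nontrivial, even if almost nothing is kept of the lower estimate.

\begin{theorem}\label{thm:obstruction}
Let $X$ be a Banach space and let $g:c_0\to X^*$ be Lipschitz. Suppose that, for some $t>0$,
$$
\inf\{\norm{g(x)-g(y)}:x,y\in tB_{c_0},\ \norm{x-y}=t\}>0.
$$
Then $X^*$ contains an isomorphic copy of $c_0$.
\end{theorem}

\subsection{A semigroup of limits}
Let $\sigma_n=e_1+\dots+e_n\in c_0$ and $\Delta=\conv\{\sigma_n:n\ge1\}$. Elements of $\Delta$ are finitely supported and have all coordinates in $[0,1]$. Define an ultrafilter $\V$ on $\Delta$ by requiring that, for bounded $F:\Delta\to\R$,
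$$
\lim_{y,\V}F(y)=\lim_{N,\U}\ \lim_{n_1,\U}\cdots\lim_{n_N,\U}F\Big(\frac1N\sum_{i=1}^N\sigma_{n_i}\Big).
$$
For each $n$, we have $y_1=\dots=y_n=1$ for $\V$-almost all $y$. From now on, limits in $y$ and $y'$ are taken along $\V$.

\begin{lemma}\label{lem:semigroup}
If $H:c_0\to\R$ is Lipschitz and $s,t\ge0$, then
$$
\lim_y\lim_{y'}H(sy+ty')=\lim_yH((s+t)y).
$$
\end{lemma}

\begin{proof}
Assume that $H$ is $1$-Lipschitz and that $s,t>0$. For a partition $\lambda$ of an interval into consecutive pieces of lengths $\lambda_1,\dots,\lambda_k$, put $|\lambda|=\max_i\lambda_i$ and
$$
L_H(\lambda)=\lim_{n_1,\U}\cdots\lim_{n_k,\U}H\Big(\sum_i\lambda_i\sigma_{n_i}\Big).
$$
Let $\nu=(\nu_1,\dots,\nu_l)$ refine $\lambda$, so that its pieces fall into consecutive groups of total lengths $\lambda_i$. Given $n_1<\dots<n_l$, replace each $n_j$ in $\sum_j\nu_j\sigma_{n_j}$ by the first index of its group. The change caused by the $i$th group has norm at most $\lambda_i$, and different groups cause disjointly supported changes. Hence $|L_H(\nu)-L_H(\lambda)|\le|\lambda|$. Using a common refinement, any two partitions of the same interval satisfy
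\begin{equation}\label{eq:partitions}
|L_H(\lambda)-L_H(\lambda')|\le|\lambda|+|\lambda'|.
\end{equation}

Apply \eqref{eq:partitions} to the translate $H(sy+\cdot)$. It shows that $\lim_{y'}H(sy+ty')$ is within $t/N$ of $L_{H(sy+\cdot)}(t/N,\dots,t/N)$, for every $y$ and $N$. The left side of the asserted identity is therefore
$$
\lim_{N,\U}L_H\Big(\frac sN,\dots,\frac sN,\frac tN,\dots,\frac tN\Big),
$$
where each length occurs $N$ times. By \eqref{eq:partitions} again, this equals the right side.
\end{proof}

For a Lipschitz map $H$ from $c_0$ to $\R$ or to $X^*$, and for $\lambda\ge0$, put
$$
S_\lambda H(x)=\lim_yH(x+\lambda y),
$$
with a weak$^*$ limit in the second case. If $H$ is $L$-Lipschitz, then $S_\lambda H(x)$ is $L$-Lipschitz in each of $x$ and $\lambda$. Lemma~\ref{lem:semigroup} gives $S_\lambda S_\nu=S_{\lambda+\nu}$.

Let $g$ be as in Theorem~\ref{thm:obstruction}. After rescaling, we assume that $g$ is $1$-Lipschitz and that, for some $a>0$,
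\begin{equation}\label{eq:separated}
\norm{g(x)-g(y)}\ge3a\qquad(x,y\in B_{c_0},\ \norm{x-y}=1).
\end{equation}
For $0\le s\le t\le1$, define
$$
\Gamma_s=S_{1-s}g,\qquad
E_{s,t}(x)=\lim_y\norm{\Gamma_t(x+(t-s)y)-\Gamma_s(x)}.
$$
The maps $\Gamma_s$ are $1$-Lipschitz and satisfy $S_{t-s}\Gamma_t=\Gamma_s$. The quantity $E_{s,t}(x)$ is $2$-Lipschitz in $x$ and Lipschitz in $(s,t)$, and $E_{t,t}=0$.

For fixed $y\in\Delta$ we have $\norm{y-y'}=1$ for $\V$-almost all $y'$. So \eqref{eq:separated} gives
$$
3a\le\lim_y\lim_{y'}\norm{g(y)-g(y')}\le2E_{0,1}(0),
$$
and in particular
\begin{equation}\label{eq:start}
E_{0,1}(0)>a.
\end{equation}
For $s\le u\le t$, Lemma~\ref{lem:semigroup} gives
$$
E_{s,t}(x)=\lim_y\lim_{y'}\norm{\Gamma_t(x+(u-s)y+(t-u)y')-\Gamma_s(x)}.
$$
Inserting $\Gamma_u(x+(u-s)y)$ and using the triangle inequality, we obtain
\begin{equation}\label{eq:subadditive}
E_{s,t}(x)\le E_{s,u}(x)+S_{u-s}E_{u,t}(x).
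\end{equation}

\subsection{Active boxes}
An \emph{$m$-box} is a parametrized set
$$
Q=\Big\{x+\sum_{k=1}^m\theta_kv_k:0\le\theta_k\le b_k\Big\},
$$
where $x\in c_0$, $b_k>0$, and $v_1,\dots,v_m$ are nonzero vectors in $B_{c_0}$ with disjoint finite supports. A $0$-box is a point. For a $1$-Lipschitz map $H:c_0\to X^*$, define an operator $\nabla_QH:\ell_\infty^m\to X^*$ by letting $(\nabla_QH)e_k$ be the average of
$$
\frac{H(z+b_kv_k)-H(z)}{b_k}
$$
over the points $z$ of the face $\theta_k=0$. By the theorems of Rademacher and Fubini, for $\varphi\in X$ and $\alpha\in\ell_\infty^m$, the number $\angles{\varphi,(\nabla_QH)\alpha}$ is the average over $Q$ of the derivative of $\angles{\varphi,H}$ in the direction $\sum_k\alpha_kv_k$. This has three consequences.
\begin{enumerate}
\item[(B1)] $\norm{\nabla_QH}\le1$.
\item[(B2)] If $Q$ is divided into congruent smaller boxes $Q'$, then $\nabla_QH$ is the average of the operators $\nabla_{Q'}H$.
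\item[(B3)] For $j<m$, the restriction of $\nabla_QH$ to $\ell_\infty^j$ is the average of $\nabla_{Q'}H$ over the $j$-boxes $Q'$ obtained by fixing $\theta_{j+1},\dots,\theta_m$.
\end{enumerate}

Call $(Q,s,t)$ an \emph{active $m$-box} if $Q$ is an $m$-box, $0\le s<t\le1$, and
$$
E_{s,t}(z)>a(t-s)\qquad(z\in Q).
$$
By \eqref{eq:start}, $(\{0\},0,1)$ is an active $0$-box. The next lemma adds a dimension. Its proof splits $[s,t]$ in two: the first part supplies the new direction, and the second keeps the box active.

\begin{lemma}\label{lem:step}
Let $(Q,s,t)$ be an active $m$-box, let $\varphi_1,\dots,\varphi_m\in X$, and let $\eta>0$. There are an active $(m+1)$-box $(Q',u,t)$ and $\psi\in B_X$ such that
\begin{align}
\sum_{k=1}^m\angles{\varphi_k,(\nabla_{Q'}\Gamma_u)e_k}&\ge\sum_{k=1}^m\angles{\varphi_k,(\nabla_Q\Gamma_s)e_k}-\eta,\label{eq:old}\\
\angles{\psi,(\nabla_{Q'}\Gamma_u)e_{m+1}}&\ge a.\label{eq:new}
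\end{align}
\end{lemma}

\begin{proof}
By compactness there is $\gamma>0$ with $E_{s,t}\ge a(t-s)+\gamma$ on $Q$. By (B2), we may pass to a sub-box of diameter at most $\gamma/8$ without decreasing the right side of \eqref{eq:old}. We still call it $Q$, with directions $v_k$ and side lengths $b_k$. Fix $x\in Q$.

The function $u\mapsto S_{u-s}E_{u,t}(x)-a(t-u)$ is continuous on $[s,t]$. It is at least $\gamma$ at $s$ and vanishes at $t$. Choose $u\in(s,t)$ at which it equals $\gamma/2$, and put $\lambda=u-s$. By \eqref{eq:subadditive},
\begin{equation}\label{eq:first}
E_{s,u}(x)\ge a\lambda+\gamma/2.
\end{equation}
Since $S_\lambda E_{u,t}$ is $2$-Lipschitz,
\begin{equation}\label{eq:second}
S_\lambda E_{u,t}(z)\ge a(t-u)+\gamma/4\qquad(z\in Q).
\end{equation}

For $y,y'\in\Delta$, write
$$
P(z,\theta)=z+\theta y+(\lambda-\theta)y'\qquad(z\in Q,\ 0\le\theta\le\lambda).
$$
If $H$ is a real Lipschitz function, then $\lim_y\lim_{y'}H(P(z,\theta))=S_\lambda H(z)$ by Lemma~\ref{lem:semigroup}. The convergence, which is along the ultrafilter $\V\otimes\V$, is uniform in $(z,\theta)$, because the functions are equi-Lipschitz on the compact set $Q\times[0,\lambda]$. We apply this to $E_{u,t}$ and to the functions $\angles{\varphi_k,\Gamma_u}$. Also, by weak$^*$ lower semicontinuity of the norm,
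$$
\lim_y\lim_{y'}\norm{\Gamma_u(x+\lambda y)-\Gamma_u(x+\lambda y')}\ge E_{s,u}(x).
$$
In view of \eqref{eq:first} and \eqref{eq:second}, we can therefore fix one pair $y,y'$ such that
\begin{enumerate}
\item[(a)] $E_{u,t}(P(z,\theta))>a(t-u)$ for all $z,\theta$;
\item[(b)] $|\angles{\varphi_k,\Gamma_u(P(z,\theta))-\Gamma_s(z)}|\le\eta b_k/(2m)$ for all $z,\theta$ and $1\le k\le m$;
\item[(c)] $\norm{\Gamma_u(x+\lambda y)-\Gamma_u(x+\lambda y')}>a\lambda+\gamma/4$;
\item[(d)] $y$ and $y'$ are equal to one on the supports of $v_1,\dots,v_m$.
\end{enumerate}

Put $v_{m+1}=y-y'$ and $b_{m+1}=\lambda$. The vector $v_{m+1}$ lies in $B_{c_0}$, is nonzero by (c), and is disjoint from $v_1,\dots,v_m$ by (d). Thus
$$
Q'=\{P(z,\theta):z\in Q,\ 0\le\theta\le\lambda\}=Q+\lambda y'+[0,\lambda]v_{m+1}
$$
is an $(m+1)$-box, and $(Q',u,t)$ is active by (a). By (b), corresponding terms of the two sums in \eqref{eq:old} differ by at most $\eta/m$. This proves \eqref{eq:old}.

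Finally, choose $\psi\in B_X$ whose value on the difference in (c) exceeds $a\lambda+\gamma/4$. Since $Q$ has diameter at most $\gamma/8$,
$$
\angles{\psi,\Gamma_u(z+\lambda y)-\Gamma_u(z+\lambda y')}\ge a\lambda\qquad(z\in Q).
$$
Averaging over $z$ gives \eqref{eq:new}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Fix $0<q<1$ with $q/(1-q)\le a/4$. Given $\psi_1,\dots,\psi_m\in B_X$, put
$$
p_m=\sup\Big\{\sum_{j=1}^mq^j\angles{\psi_j,(\nabla_Q\Gamma_s)e_j}:(Q,s,t)\text{ is an active $m$-box}\Big\},
$$
with $p_0=0$. Active boxes exist in every dimension by Lemma~\ref{lem:step}, and $p_m$ is finite by (B1). We choose the $\psi_m$ inductively so that
\begin{equation}\label{eq:growth}
p_m\ge p_{m-1}+\tfrac34aq^m.
\end{equation}
To choose $\psi_m$, take an active $(m-1)$-box that attains $p_{m-1}$ to within $\eta=aq^m/8$, and apply Lemma~\ref{lem:step} with $\varphi_j=q^j\psi_j$ and this $\eta$.

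For each $m\ge1$, choose an active $m$-box whose operator $T_m=\nabla_Q\Gamma_s$ satisfies
$$
\sum_{j=1}^mq^j\angles{\psi_j,T_me_j}\ge p_m-\tfrac14aq^m.
$$
Let $k\le m$. Sections of an active box are active, so by (B3) the terms with $j<k$ add up to at most $p_{k-1}$. Together with \eqref{eq:growth}, this gives
$$
\sum_{j=k}^mq^j\angles{\psi_j,T_me_j}\ge p_m-p_{k-1}-\tfrac14aq^m\ge\tfrac12aq^k.
$$
As $\norm{T_m}\le1$, it follows that
$$
\angles{\psi_k,T_me_k}\ge\frac a2-\frac q{1-q}\ge\frac a4\qquad(k\le m).
$$
Let $z_k=w^*\text{-}\lim_{m,\U}T_me_k$. Then $\norm{z_k}\ge a/4$, and $\norm{\sum_k\alpha_kz_k}\le\max_k|\alpha_k|$ for every finitely supported $\alpha$. So $\sum_kz_k$ is a weakly unconditionally Cauchy series that does not converge. By the Bessaga--Pe{\l}czy\'nski theorem \cite{BP}, a Banach space with such a series contains $c_0$.
\end{proof}

\subsection{Consequences}
Recall that a separable dual space cannot contain $c_0$ \cite{BP}.

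\begin{corollary}\label{cor:dichotomy}
The following are equivalent for a gauge $\omega$.
\begin{enumerate}
\item[(i)] $\omega$ is nontrivial.
\item[(ii)] Every separable metric space has an embedding into a separable dual satisfying \eqref{eq:gauge}.
\item[(iii)] There is an uncollapsed map $f$ from $c_0$ to a separable dual with $\norm{f(x)-f(y)}\le C\omega(\norm{x-y})$ for some constant $C$.
\end{enumerate}
\end{corollary}

\begin{proof}
Corollary~\ref{cor:gauge} shows that (i) implies (ii), and (ii) clearly implies (iii). If (i) fails, then $\omega(t)/t$ is bounded, so a map as in (iii) would be Lipschitz. This contradicts Theorem~\ref{thm:obstruction}.
\end{proof}

\begin{corollary}\label{cor:discrete}
The set
$$
N=\bigcup_{k\ge1}\big(2^{-k}G\big)\times\{e_k\}\subset c_0\oplus_\infty c_0
$$
is countable, complete, and discrete. Every dual space in which $N$ embeds bi-Lipschitzly contains $c_0$. Consequently, $\F(N)$ has the Radon--Nikod\'ym and Schur properties, but is not isomorphic to a subspace of a separable dual.
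\end{corollary}

\begin{proof}
Each level $2^{-k}G\times\{e_k\}$ is uniformly discrete, and different levels are at distance at least one. So $N$ is complete and discrete.

Suppose that $f:N\to X^*$ satisfies $d(u,v)\le\norm{f(u)-f(v)}\le Ld(u,v)$. For $x\in2^{-k}G$, the vectors $f(x,e_l)$, $l\ge k$, lie within $L$ of $f(x,e_k)$. Hence
$$
g(x)=w^*\text{-}\lim_{l,\U}f(x,e_l)
$$
exists and lies within $L$ of $f(x,e_k)$. On the dense subset $\bigcup_k2^{-k}G$ of $c_0$ we obtain
$$
\norm{x-y}-2L\le\norm{g(x)-g(y)}\le L\norm{x-y}.
$$
Extend $g$ to $c_0$ by continuity and apply Theorem~\ref{thm:obstruction} with $t>2L$.

For a complete metric space $M$, each of the Radon--Nikod\'ym and Schur properties of $\F(M)$ is equivalent to pure $1$-unrectifiability of $M$ \cite[Theorem C]{AGPP}. This applies to $N$, which is countable. Since $N$ is isometric to a subset of $\F(N)$, the last assertion follows.
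\end{proof}

\section{Further Remarks}

\begin{remark}\label{rem:ultrapower}
A metric space is \emph{purely $1$-unrectifiable} if every Lipschitz image in it of a compact subset of $\R$ is $\mathcal H^1$-null. For any $M$, the following are equivalent:
\begin{enumerate}
\item[(a)] $M$ is uniformly purely $1$-unrectifiable;
\item[(b)] $\F(A)$ embeds into a separable dual for every separable subset $A$ of the ultrapower $M_\U$;
\item[(c)] $M_\U$ is purely $1$-unrectifiable.
\end{enumerate}
Thus the hypothesis of Theorem~\ref{thm:main} is exactly the one under which the conclusion persists in the ultrapower.

Indeed, \eqref{eq:upu} passes to $M_\U$, with the $\delta$ that works in $M$ for $R+1$ and $\varepsilon$. So (a) implies (b) by Theorem~\ref{thm:main}. Subspaces of separable duals have the Radon--Nikod\'ym property, so (b) implies (c) by \cite[Theorem C]{AGPP}.

Suppose that (a) fails for $R$ and $\varepsilon$. For each $n$, take a chain violating \eqref{eq:upu} with $\delta=1/n$. View it as a $1$-Lipschitz map on the set $K_n\subseteq[0,R]$ of partial sums of its steps. These maps induce a $1$-Lipschitz map $\gamma:K\to M_\U$, where $K$ is the Hausdorff limit of $(K_n)$ along $\U$. Put $D=d(\gamma(0),\gamma(\max K))$. Any compact subinterval of a gap of $K$ lies, for $\U$-almost all $n$, in a gap of $K_n$ of length at least $1/n$. So the gaps of $K$ have total length at most $D-\varepsilon$. Extend $\phi(t)=d(\gamma(0),\gamma(t))$ affinely across the gaps. The extension is $1$-Lipschitz and its range contains $[0,D]$, so $\phi(K)$ has measure at least $\varepsilon$. Hence $\mathcal H^1(\gamma(K))\ge\varepsilon$, and (c) fails.
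\end{remark}

\begin{remark}
The space $\F(G)$ is itself isomorphic to a dual \cite[Corollary 6]{Sari}. This cannot be asserted for all the spaces in Corollary~\ref{cor:universal}(i). The preprint \cite{OAI1} constructs a countable uniformly discrete space whose free space has the approximation property but not the bounded approximation property. For separable duals these two properties coincide \cite[Theorem 1.e.15]{LT}. Likewise, duality of the target is essential in Theorem~\ref{thm:obstruction}: the preprint \cite{OAI2} constructs a separable Banach space that contains $c_0$ bi-Lipschitzly but not linearly. Neither preprint is used in our proofs.
\end{remark}

\begin{remark}
For a complete separable $M$, uniform pure $1$-unrectifiability is sufficient for $\F(M)$ to embed into a separable dual. Pure $1$-unrectifiability is necessary, and by Corollary~\ref{cor:discrete} it is not sufficient. We do not have an exact metric characterization for an individual $M$. We also do not claim that two is the best constant in \eqref{eq:gauge} for each particular gauge, such as $\omega(t)=t^\alpha$.
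\end{remark}

\end{document}
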